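\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\util}{\tilde u}
\newcommand{\lin}{e^{i(t-t_0)\Delta}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of energy-critical NLS by finite differences]{Stability of energy-critical nonlinear Schr\"odinger equations by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorems of Tao and Visan for energy-critical nonlinear Schr\"odinger equations in all dimensions $n\geq3$, with a slightly better H\"older exponent. For $n>6$ the derivative of the nonlinearity is only H\"older continuous, and earlier proofs go through paraproduct estimates or fractional chain rules. We instead measure first differences in a weak Lebesgue space, with smoothness exactly $4/(n-2)$. The nonlinear estimate then reduces to H\"older's inequality, and the distance between two solutions obeys a linear scalar Volterra inequality on the whole time interval.
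\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and $\sigma:=\frac4{n-2}$. This paper concerns the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Delta u=f(u),\qquad u(t_0)=u_0\in\dot H^1(\R^n).
\end{equation}
Here $f$ is a $C^1$ map from $\C=\R^2$ to itself, with real differential $f'$, such that
\begin{gather}
|f(u)|\lesssim|u|^{1+\sigma},\qquad |f'(u)|\lesssim|u|^\sigma,\label{f}\\
|f'(u)-f'(v)|\lesssim
\begin{cases}
|u-v|^\sigma,& n>6,\\
|u-v|\,(|u|+|v|)^{\sigma-1},& 3\leq n\leq6.
\end{cases}\label{fdiff}
\end{gather}
The model cases are $f(u)=\pm|u|^\sigma u$. We write
$$
\D F(t):=-i\int_{t_0}^te^{i(t-s)\Delta}F(s)\,ds,
$$
and by a solution of $(i\partial_t+\Delta)u=F$ we mean a function $u\in C^0_t\dot H^1_x$ with $u=\lin u(t_0)+\D F$. Put
$$
2^*:=\tfrac{2n}{n-2},\qquad q_0:=\tfrac{2(n+2)}{n-2},\qquad r_0:=\tfrac{2n(n+2)}{n^2+4}.
$$
As in \cite{TV}, solutions and forcing terms are measured by
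$$
\|u\|_{\dot W}:=\|\nabla u\|_{L^{q_0}_tL^{r_0}_x},\qquad
\|F\|_{\dot N^1}:=\|\nabla F\|_{L^2_tL^{2n/(n+2)}_x},
$$
and by the full Strichartz norms $\dot S^0$, $\dot S^1$, recalled in \S\ref{notation}.

Local solutions of \eqref{nls} were constructed by Cazenave and Weissler \cite{CW}. The large data theory needs a further property, stability: near an approximate solution with finite spacetime norm there should be a true one. In low dimensions this follows by differentiating the equation for the difference \cite{CKSTT,RV}. For $n>6$ the same computation leads to an inequality of the shape $A\lesssim\eps+\delta A^\sigma$ with $\sigma<1$, which does not force $A$ to vanish with $\eps$.

Tao and Visan \cite{TV}, using a device that also appears in work of Nakanishi \cite{Nak}, overcame this by first proving a Lipschitz bound in a critical norm carrying fewer than $\sigma$ derivatives. Their nonlinear estimate is a frequency-localized paraproduct bound, summed by Schur's test. The simplest treatment we know is that of Killip and Visan \cite[\S3.4]{KV}, who prove a variant of the theorem in fractional Sobolev spaces. It relies on the fractional Leibniz rule and on the fractional chain rule for H\"older continuous functions from \cite{Visan}. Both proofs begin with a short-time result and then iterate it, and both remain in use; see for example \cite{Marsden,YZL}.

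We keep the idea of a Lipschitz bound in a weaker critical norm, but choose the norm so that no fractional calculus is needed. With $D_hg(x):=g(x+h)-g(x)$, it is built from
$$
[g]:=\sup_{h\neq0}|h|^{-\sigma}\|D_hg\|_{L^{r,\infty}}
$$
for a suitable $r$. Taking a supremum in $h$ allows the order of smoothness to be exactly $\sigma$, so that \eqref{fdiff} can be used as it stands. The price is that the Sobolev embedding for $[\,\cdot\,]$ is only of weak type. This does no harm, because the dispersive estimate also holds between weak spaces. For the difference $v$ of a true and an approximate solution we obtain
$$
[v(t)]\leq[z(t)]+C\int_{t_0}^t(t-s)^{\frac\sigma2-1}a(s)\,[v(s)]\,ds,
$$
where $z$ comes from the data and the error, and $a$ is controlled by Strichartz norms. This inequality is linear, so it can be solved on the whole interval at once, without smallness of $a$. No short-time lemma, continuity argument or approximation by data of finite mass is required.

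We now state the results. In both, $I\ni t_0$ is a compact interval, all norms are over $I\times\R^n$, the function $\util$ solves
$$
(i\partial_t+\Delta)\util=f(\util)+e,
$$
and $u_0\in\dot H^1(\R^n)$. We assume that, for some $E,E',\eps>0$,
\begin{gather}
\|\util\|_{L^\infty_t\dot H^1_x}\leq E,\qquad \|u_0-\util(t_0)\|_{\dot H^1}\leq E',\label{bounded}\\
\|\lin(u_0-\util(t_0))\|_{\dot W}\leq\eps,\qquad \|e\|_{\dot N^1}\leq\eps.\label{small}
\end{gather}

\begin{theorem}[Short-time perturbations]\label{short}
There is $\eps_0=\eps_0(E,E')>0$ with the following property. If \eqref{bounded} and \eqref{small} hold with $\eps\leq\eps_0$, and $\|\util\|_{\dot W}\leq\eps_0$, then \eqref{nls} has a solution $u\in\dot S^1$ on $I$, and
\begin{align*}
\|u-\util\|_{\dot W}+\|f(u)-f(\util)\|_{\dot N^1}&\lesssim\eps+\eps^{\frac7{(n-2)^2}},\\
\|u-\util\|_{\dot S^1}&\lesssim E'+\eps+\eps^{\frac7{(n-2)^2}},\\
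\|u\|_{\dot S^1}&\lesssim E+E'.
\end{align*}
If $u_0\in L^2$, then also $u\in\dot S^0$.
\end{theorem}

\begin{theorem}[Long-time perturbations]\label{long}
Let
$$
\alpha:=\min\Bigl\{1,\frac{8(n+2)}{(n-2)^3}\Bigr\}.
$$
Suppose that $\|\util\|_{L^{q_0}_{t,x}}\leq M$, and that \eqref{bounded} and \eqref{small} hold with $\eps\leq\eps_1$, where $\eps_1=\eps_1(E,E',M)\in(0,1]$ is small enough. Then \eqref{nls} has a unique solution $u\in\dot S^1$ on $I$, and
\begin{align*}
\|u-\util\|_{\dot W}+\|f(u)-f(\util)\|_{\dot N^1}&\leq C(E,E',M)\,\eps^\alpha,\\
\|u-\util\|_{\dot S^1}&\leq C(E,E',M)\,(E'+\eps^\alpha),\\
\|u\|_{\dot S^1}&\leq C(E,E',M).
\end{align*}
\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{TV}. Indeed, $\alpha=1$ for $n\leq6$ and $\alpha>8/(n-2)^2$ for $n>6$, so $\eps^\alpha\leq\eps+\eps^{7/(n-2)^2}$. Also $f(u)-f(\util)=(i\partial_t+\Delta)(u-\util)+e$. Finally, the first norm in \eqref{small} is dominated by the square sum over dyadic frequencies that is assumed small in \cite{TV}.

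Several ingredients are borrowed. Besides the overall strategy, the combination of the dispersive estimate with fractional integration in time is taken from \cite{TV}. Finite differences are a classical tool for nonlinear estimates in Besov spaces \cite{CW}. They are applied to $f(u)-f(v)$ in \cite{CFH}, where the remainder is not of Lipschitz type for powers below one, and translations appear in one step of the paraproduct bound in \cite{TV}. Weak Lebesgue spaces were used for this class of equations in \cite{CVV}, and a Gronwall lemma like Lemma~\ref{gronwall} is used in \cite{FXC}. The embeddings in Lemma~\ref{embed} are classical; our proof of the first is modelled on an averaging proof of the fractional Sobolev inequality attributed to Brezis. The contribution here is the choice of $[\,\cdot\,]$ and the argument it permits in Section~\ref{diff-sec}.

Section~\ref{lwp-sec} contains the local theory we need, and Section~\ref{diff-sec} the main estimate. Both theorems are deduced in Section~\ref{pert-sec}.

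\subsection{Notation}\label{notation}
Implicit constants depend only on $n$ and the constants in \eqref{f}, \eqref{fdiff}. Constants written $C(\cdots)$ may also depend, in a non-decreasing way, on the listed quantities. We abbreviate the $L^p_x$ and $L^q_tL^r_x$ norms by $\|\cdot\|_p$ and $\|\cdot\|_{q,r}$. Elements of $\dot H^1$ are taken in $L^{2^*}$, and elements of $\dot N^1$ in $L^2_{t,x}$. We use Sobolev embedding and the bound $\|D_hg\|_p\leq|h|\|\nabla g\|_p$ without comment.

A pair $(q,r)$ is admissible if $2\leq q\leq\infty$ and $\frac2q+\frac nr=\frac n2$; examples are $(\infty,2)$, $(q_0,r_0)$ and $(2,2^*)$. With $P_N$ the Littlewood--Paley projections, set
$$
\|u\|_{\dot S^0}:=\sup_{(q,r)\text{ admissible}}\Bigl(\sum_N\|P_Nu\|_{q,r}^2\Bigr)^{1/2},\qquad
\|u\|_{\dot S^1}:=\|\nabla u\|_{\dot S^0}.
$$
The space $\dot S^1$ consists of the $u\in C^0_t\dot H^1_x$ for which the latter norm is finite.\footnote{In \cite{TV} it is the completion of the test functions. Our solutions have the form $\lin g+\D F$ with $g\in\dot H^1$ and $F\in\dot N^1$, so they lie in that completion by \eqref{str1} and density.} For admissible $(q,r)$ and $(\tilde q,\tilde r)$, the Strichartz estimates state that
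\begin{equation}\label{str0}
\|u\|_{q,r}\lesssim\|u\|_{\dot S^0},\qquad
\|\lin g+\D F\|_{\dot S^0}\lesssim\|g\|_2+\|F\|_{\tilde q',\tilde r'}.
\end{equation}
The first bound is the Littlewood--Paley inequality followed by Minkowski's. The second follows by applying \cite{KT} to each $P_N$ and summing with the dual of the first. The projections enter only through the definition of $\dot S^0$ and will not appear again. In particular,
\begin{equation}\label{str1}
\|\lin g+\D F\|_{\dot S^1}\lesssim\|g\|_{\dot H^1}+\|F\|_{\dot N^1}.
\end{equation}
H\"older's inequality and Sobolev embedding give
\begin{equation}\label{holder}
\bigl\||g|^\sigma k\bigr\|_{\frac{2n}{n+2}}\leq\|g\|_{q_0}^\sigma\|k\|_{r_0},\qquad
\|g\|_{q_0}\lesssim\|\nabla g\|_{r_0}.
\end{equation}
Since $\frac{1+\sigma}{q_0}=\frac12$, the chain rule then yields
\begin{equation}\label{fW}
\|f(u)\|_{\dot N^1}\lesssim\|u\|_{\dot W}^{1+\sigma}.
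\end{equation}

For $1<p<\infty$ we give weak $L^p$ the norm
$$
\|g\|_{L^{p,\infty}}:=\sup_{0<|A|<\infty}|A|^{\frac1p-1}\int_A|g|\,dx,
$$
which is at most $\|g\|_p$. We need two textbook inequalities \cite[\S1.1]{Graf}. For exponents in $(1,\infty)$, $\beta>0$ and $0<\kappa<1$,
\begin{align}
\bigl\||g|^\beta k\bigr\|_{L^{p,\infty}}&\lesssim\|g\|_{L^{p_0,\infty}}^\beta\|k\|_{L^{p_1,\infty}},
&&\tfrac1p=\tfrac\beta{p_0}+\tfrac1{p_1},\label{wholder}\\
\|g\|_p&\lesssim\|g\|_{L^{p_0,\infty}}^{1-\kappa}\|g\|_{L^{p_1,\infty}}^\kappa,
&&\tfrac1p=\tfrac{1-\kappa}{p_0}+\tfrac\kappa{p_1},\quad p_0\neq p_1.\label{winterp}
\end{align}
Real interpolation \cite[\S5.3]{BL} between the $L^2\to L^2$ and $L^1\to L^\infty$ bounds for the propagator gives
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{L^{r,\infty}}\lesssim|t|^{\frac nr-\frac n2}\|g\|_{L^{r',\infty}},\qquad 2<r<\infty.
\end{equation}

The last tool is a form of Gronwall's inequality.

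\begin{lemma}\label{gronwall}
Let $J=[t_0,t_1]$ and $k,m,q\in[1,\infty)$ with $\frac1m=\frac1k+\frac1q$. Suppose that $a\in L^k(J)$, $y\in L^q(J)$, and
$$
\|y\|_{L^q[t_0,T]}\leq A+\|ay\|_{L^m[t_0,T]}\quad\text{for all }T\in J.
$$
Then $\|y\|_{L^q(J)}\leq C(\|a\|_{L^k(J)})A$.
\end{lemma}

\begin{proof}
Choose $t_0=T_0<\dots<T_N=t_1$, with $N\leq1+(2\|a\|_{L^k})^k$, so that $\|a\|_{L^k[T_{j-1},T_j]}\leq\frac12$ for each $j$. The finite numbers $Y_j:=\|y\|_{L^q[t_0,T_j]}$ satisfy $Y_0=0$ and $Y_j\leq A+\|a\|_{L^k}Y_{j-1}+\frac12Y_j$. Now induct on $j$.
\end{proof}

\section{Local well-posedness}\label{lwp-sec}

Time reversal replaces $f$ by $u\mapsto\overline{f(\bar u)}$, which obeys the same hypotheses. Splitting $I$ at $t_0$, we may therefore assume from now on that $t_0=\min I$.

We first record local existence, by Kato's method \cite{Kato} of contracting in a metric without derivatives. The data need not lie in $L^2$, because on a bounded interval the Duhamel term does.

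\begin{lemma}[Existence]\label{local}
There is $\eta_0>0$ such that, if $u_0\in\dot H^1$ and $\|\lin u_0\|_{\dot W}\leq\eta_0$ on $J=[t_0,t_1]$, then \eqref{nls} has a solution $u\in\dot S^1$ on $J$ with $\|u\|_{\dot W}\leq2\eta_0$.
\end{lemma}

\begin{proof}
Let $\ell:=\lin u_0$ and $p:=\frac{2(n+2)}n$, so that $(p,p)$ is admissible. By weak compactness, the set
$$
\mathcal B:=\{u\in\ell+L^p_{t,x}:\ \|u\|_{\dot W}\leq2\eta_0\}
$$
is complete for the metric $\|u-w\|_{p,p}$. Put $\Phi u:=\ell+\D f(u)$. For $u,w\in\mathcal B$, the estimates \eqref{str0}--\eqref{fW} and H\"older's inequality give
\begin{gather*}
\|\Phi u\|_{\dot W}\leq\eta_0+C\eta_0^{1+\sigma},\\
\|\Phi u-\Phi w\|_{p,p}\lesssim\bigl\|(|u|+|w|)^\sigma(u-w)\bigr\|_{p',p'}\lesssim\eta_0^\sigma\|u-w\|_{p,p}.
\end{gather*}
Moreover $f(\ell)\in L^\infty_tL^{2n/(n+2)}_x\subset L^2_tL^{2n/(n+2)}_x$, so $\Phi\ell-\ell\in L^p_{t,x}$ by \eqref{str0}. Hence $\Phi$ is a contraction of $\mathcal B$ when $\eta_0$ is small. Its fixed point lies in $\dot S^1$ by \eqref{str1} and \eqref{fW}.
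\end{proof}

Next we pass from the $L^{q_0}_{t,x}$ bound on $\util$ to all its Strichartz norms.

\begin{lemma}[Strichartz bounds]\label{persist}
If $\|\util\|_{q_0,q_0}\leq M$, $\|\util\|_{L^\infty_t\dot H^1_x}\leq E$ and $\|e\|_{\dot N^1}\leq1$, then $\|\util\|_{\dot S^1}\leq C(E,M)$.
\end{lemma}

\begin{proof}
Fix $h$. The function $y(t):=\|D_h\util(t)\|_{r_0}$ is bounded, since $2<r_0<2^*$. By \eqref{f} and \eqref{holder}, $\|D_hf(\util)\|_{2n/(n+2)}\lesssim\|\util\|_{q_0}^\sigma\,y$. Applying \eqref{str0} to $D_h\util$, we find for all $T\in I$ that
$$
\|y\|_{L^{q_0}[t_0,T]}\lesssim|h|(E+1)+\bigl\|\,\|\util\|_{q_0}^\sigma\,y\bigr\|_{L^2[t_0,T]}.
$$
Lemma~\ref{gronwall} gives $\|D_h\util\|_{q_0,r_0}\leq C(E,M)|h|$. Dividing by $|h|$ and letting $h\to0$ along the coordinate axes, we get $\|\util\|_{\dot W}\leq C(E,M)$. The claim follows from \eqref{str1} and \eqref{fW}.
\end{proof}

\section{Difference estimates}\label{diff-sec}

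This section proves the following estimate, in which nothing is assumed to be small.

\begin{proposition}\label{main}
Let $u,\util\in\dot S^1$ on $J=[t_0,t_1]$, and set
$$
v:=u-\util,\qquad F:=f(u)-f(\util),\qquad z:=v-\D F.
$$
Let $K:=\|u\|_{\dot S^1}+\|\util\|_{\dot S^1}$ and $L:=\|u\|_{\dot W}+\|\util\|_{\dot W}\lesssim K$. Then
$$
\|F\|_{\dot N^1}\leq C(K)\|z\|_{\dot W}^\alpha.
$$
If $n\leq6$, then $C(K)$ can be replaced by $C(L)$.
\end{proposition}

We begin with the part of the argument common to all dimensions. By \eqref{str1} and \eqref{fW}, $F\in\dot N^1$ and $\|z\|_{\dot S^1}\leq C(K)$. Let
$$
b(t):=\bigl(\|\nabla u(t)\|_{r_0}+\|\nabla\util(t)\|_{r_0}\bigr)^\sigma,
$$
so that $\|b\|_{L^{q_0/\sigma}}\leq L^\sigma$. From the identity $\nabla F=f'(u)\nabla v+(f'(u)-f'(\util))\nabla\util$, together with \eqref{f}, \eqref{fdiff} and \eqref{holder}, we get
\begin{equation}\label{gradF}
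\|\nabla F(t)\|_{\frac{2n}{n+2}}\lesssim b(t)\|\nabla v(t)\|_{r_0}+G(t),
\end{equation}
where
$$
G(t):=\bigl\||v(t)|^\sigma\nabla\util(t)\bigr\|_{\frac{2n}{n+2}}\quad\text{if }n>6,\qquad G:=0\quad\text{if }n\leq6.
$$
Indeed, for $n\leq6$ the second term of the identity has norm at most a multiple of $\||u|+|\util|\|_{q_0}^{\sigma-1}\|v\|_{q_0}\|\nabla\util\|_{r_0}\lesssim b\|\nabla v\|_{r_0}$.

As $v=z+\D F$, the bounds \eqref{str1} and \eqref{gradF} show that $y(t):=\|\nabla v(t)\|_{r_0}$ satisfies
$$
\|y\|_{L^{q_0}[t_0,T]}\lesssim\|z\|_{\dot W}+\|G\|_{L^2(J)}+\|by\|_{L^2[t_0,T]}\quad\text{for all }T\in J.
$$
We apply Lemma~\ref{gronwall} and insert the result into \eqref{gradF}, obtaining
\begin{equation}\label{reduce}
\|F\|_{\dot N^1}\leq C(L)\bigl(\|z\|_{\dot W}+\|G\|_{L^2(J)}\bigr).
\end{equation}
This proves the proposition for $n\leq6$.

For the rest of the section $n>6$, so that $\sigma<1$, and our task is to bound $G$. Define $2<\mu<r<2^*<\rho$ by
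$$
\frac n\mu=\frac{n-\sigma}2,\qquad \frac nr=\frac{n-2+\sigma}2,\qquad \frac n\rho=\frac{n-2-\sigma}2.
$$
The pair $(n-2,\mu)$ is admissible, and $\frac n\rho=\frac n\mu-1=\frac nr-\sigma$. With this value of $r$, let
$$
[g]:=\sup_{h\neq0}|h|^{-\sigma}\|D_hg\|_{L^{r,\infty}}.
$$

\begin{lemma}[Embeddings]\label{embed}
If $g\in\dot H^1$ and $\nabla g\in L^\mu$, then
$$
\|g\|_{L^{\rho,\infty}}\lesssim[g]\lesssim\|\nabla g\|_\mu.
$$
\end{lemma}

\begin{proof}
We have $\|g\|_\rho\lesssim\|\nabla g\|_\mu$ and $\frac1r=\frac\sigma\mu+\frac{1-\sigma}\rho$. Hence
$$
\|D_hg\|_r\leq\|D_hg\|_\mu^\sigma\|D_hg\|_\rho^{1-\sigma}\lesssim|h|^\sigma\|\nabla g\|_\mu,
$$
which is the second inequality.

For the first, let $0<|A|<\infty$ and let $B$ be the ball about the origin with $|B|=2|A|$. Integrate $|g(x)|\leq|D_hg(x)|+|g(x+h)|$ over $x\in A$ and average over $h\in B$. Estimating the first term for fixed $h$ and the second for fixed $x$, we get
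\begin{align*}
\int_A|g|&\leq C|A|^{\frac\sigma n}|A|^{1-\frac1r}[g]+|A||B|^{-\frac1\rho}\|g\|_{L^{\rho,\infty}}\\
&=|A|^{1-\frac1\rho}\bigl(C[g]+2^{-1/\rho}\|g\|_{L^{\rho,\infty}}\bigr).
\end{align*}
Take the supremum over $A$ and absorb the last term, which is finite because $g\in L^\rho$.
\end{proof}

Now put
$$
a(t):=\bigl(\|\nabla u(t)\|_{2^*}+\|\nabla\util(t)\|_{2^*}\bigr)^\sigma,\qquad\text{so that}\qquad\|a\|_{L^{(n-2)/2}}\lesssim K^\sigma.
$$

\begin{lemma}[Nonlinear estimate]\label{nonlin}
For almost every $t\in J$ and all $h$,
$$
\|D_hF(t)\|_{L^{r',\infty}}\lesssim|h|^\sigma a(t)\,[v(t)].
$$
\end{lemma}

\begin{proof}
Write $F=Vv$ with $V:=\int_0^1f'(\util+\lambda v)\,d\lambda$. Then $D_hF=V(\cdot+h)D_hv+(D_hV)v$. By \eqref{f} and \eqref{fdiff},
$$
|D_hF|\lesssim\bigl(|u|+|\util|\bigr)^\sigma(\cdot+h)\,|D_hv|+\bigl(|D_hu|+|D_h\util|\bigr)^\sigma|v|.
$$
Since $\frac n{r'}=(2-\sigma)+\frac nr=2+\frac n\rho$, and $\sigma\frac{n-4}2=2-\sigma$, $\sigma\frac{n-2}2=2$, H\"older's inequality \eqref{wholder} bounds $\|D_hF\|_{L^{r',\infty}}$ by a multiple of
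$$
\bigl\||u|+|\util|\bigr\|_{\frac{2n}{n-4}}^\sigma\|D_hv\|_{L^{r,\infty}}
+\bigl\||D_hu|+|D_h\util|\bigr\|_{2^*}^\sigma\|v\|_{L^{\rho,\infty}}.
$$
The first product is $O(a\cdot|h|^\sigma[v])$ by Sobolev embedding. The second is $O(|h|^\sigma a\cdot[v])$ by Lemma~\ref{embed}.
\end{proof}

We can now prove the Lipschitz bound. Apply $D_h$ to $v=z+\D F$. Differences commute with the propagator, and $\frac nr-\frac n2=\frac\sigma2-1$. Thus Minkowski's inequality, \eqref{disp} and Lemma~\ref{nonlin} give
\begin{equation}\label{volterra}
[v(t)]\leq[z(t)]+C\int_{t_0}^t(t-s)^{\frac\sigma2-1}a(s)\,[v(s)]\,ds.
\end{equation}
The functions $[v(t)]$ and $[z(t)]$ are lower semicontinuous in $t$, and they belong to $L^{n-2}(J)$ by Lemma~\ref{embed}. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{\frac\sigma2-1}$ maps $L^{(n-2)/3}(\R)$ to $L^{n-2}(\R)$. Therefore
$$
\bigl\|[v]\bigr\|_{L^{n-2}[t_0,T]}\lesssim\|\nabla z\|_{n-2,\mu}+\bigl\|a\,[v]\bigr\|_{L^{(n-2)/3}[t_0,T]}\quad\text{for all }T\in J,
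$$
and Lemma~\ref{gronwall} yields
\begin{equation}\label{lip}
\bigl\|[v]\bigr\|_{L^{n-2}(J)}\leq C(K)\|\nabla z\|_{n-2,\mu}.
\end{equation}

It remains to bound $G$ in terms of $[v]$. Let $\kappa:=\sigma^2/2$, so that $\frac{\sigma n}\rho=2-\kappa$, and define
$$
\frac n{p_0}=\frac{n+2}2-\kappa,\qquad \frac n{p_1}=\frac{n+2}2+1-\kappa.
$$
By \eqref{wholder} and Lemma~\ref{embed},
$$
\bigl\||v|^\sigma\nabla\util\bigr\|_{L^{p_0,\infty}}\lesssim[v]^\sigma\|\nabla\util\|_{2^*},\qquad
\bigl\||v|^\sigma\nabla\util\bigr\|_{L^{p_1,\infty}}\lesssim[v]^\sigma\|\nabla\util\|_2.
$$
So \eqref{winterp} gives $G\lesssim[v]^\sigma\|\nabla\util\|_{2^*}^{1-\kappa}\|\nabla\util\|_2^\kappa$. Since $\frac\sigma{n-2}+\frac{1-\kappa}2=\frac12$, H\"older's inequality in time shows that $\|G\|_{L^2}\lesssim K\|[v]\|_{L^{n-2}}^\sigma$. Together with \eqref{reduce} and \eqref{lip}, this proves
\begin{equation}\label{sharp}
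\|F\|_{\dot N^1}\leq C(K)\bigl(\|z\|_{\dot W}+\|\nabla z\|_{n-2,\mu}^\sigma\bigr).
\end{equation}
Finally, $\theta:=\frac{q_0}{n-2}$ is less than $1$ because $n>6$. Interpolating between admissible pairs,
$$
\|\nabla z\|_{n-2,\mu}\leq\|z\|_{\dot W}^\theta\|\nabla z\|_{\infty,2}^{1-\theta}.
$$
As $\sigma\theta=\alpha<1$ and $\|z\|_{\dot S^1}\leq C(K)$, Proposition~\ref{main} follows. \qed

\section{Long-time and short-time perturbations}\label{pert-sec}

Under the hypotheses of either theorem, define on $I$
$$
z:=\lin(u_0-\util(t_0))-\D e.
$$
By \eqref{bounded}, \eqref{small} and \eqref{str1}, we have $\|z\|_{\dot W}\lesssim\eps$ and $\|z\|_{\dot S^1}\lesssim E'+\eps$. Suppose that $u\in\dot S^1$ solves \eqref{nls} on some interval $[t_0,T]\subset I$, and let $F=f(u)-f(\util)$. Then $u-\util=z+\D F$ there, so $z$ is the function appearing in Proposition~\ref{main}. On that interval,
\begin{equation}\label{fromF}
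\begin{gathered}
\|u-\util\|_{\dot W}\lesssim\eps+\|F\|_{\dot N^1},\qquad
\|u-\util\|_{\dot S^1}\lesssim E'+\eps+\|F\|_{\dot N^1},\\
\|u\|_{\dot S^1}\lesssim E+E'+\|u\|_{\dot W}^{1+\sigma}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{long}]
Let $\eta\in(0,1)$ be a small constant, depending only on $n$ and $f$. By Lemma~\ref{persist}, $\|\util\|_{\dot S^1}\leq C(E,M)$. We can thus divide $I$ into $N\leq C(E,M)$ consecutive intervals $I_j=[t_j,t_{j+1}]$, $0\leq j<N$, on each of which $\|\util\|_{\dot W}\leq\eta$. We claim that for every $j\leq N$ there is a solution $u\in\dot S^1$ on $[t_0,t_j]$ with $\|u\|_{\dot W}\leq2j\eta_0$.

This is trivial for $j=0$. If it holds for some $j\leq N$, then on $[t_0,t_j]$ the last bound in \eqref{fromF} and Proposition~\ref{main} give
\begin{equation}\label{step}
\|u\|_{\dot S^1}\leq C(E,E',M),\qquad \|F\|_{\dot N^1}\leq C(E,E',M)\,\eps^\alpha.
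\end{equation}
Suppose now that $j<N$. Since $\util+z=\lin u_0+\D f(\util)$, we have for $t\in I_j$
$$
e^{i(t-t_j)\Delta}u(t_j)=\util+z+\D\bigl(1_{[t_0,t_j]}F\bigr)-\D\bigl(1_{I_j}f(\util)\bigr).
$$
By \eqref{str1}, \eqref{fW} and \eqref{step}, the $\dot W$ norm of this function on $I_j$ is at most $C\eta+C(E,E',M)\eps^\alpha$. This is at most $\eta_0$ if first $\eta$ and then $\eps_1$ are chosen small. Lemma~\ref{local}, applied at time $t_j$, extends $u$ across $I_j$ and proves the claim for $j+1$.

The asserted estimates follow from \eqref{step} with $j=N$ and \eqref{fromF}. For uniqueness, apply Proposition~\ref{main} to two solutions with the same data. Then $z=0$, so $F=0$ and the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
If $\eps_0(E,E')$ is small, then Theorem~\ref{long} applies with $M=1$. It provides a solution $u$ with
$$
L=\|u\|_{\dot W}+\|\util\|_{\dot W}\leq2\eps_0+C(E,E',1)\eps_0^\alpha\leq\min\{1,E\}.
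$$
For $n\leq6$, Proposition~\ref{main} with $L\leq1$ gives $\|F\|_{\dot N^1}\lesssim\eps$. For $n>6$ we have $\alpha>7/(n-2)^2$, so after decreasing $\eps_0$,
$$
\|F\|_{\dot N^1}\leq C(E,E',1)\eps^\alpha\leq\eps^{\frac7{(n-2)^2}}.
$$
In both cases the three estimates now follow from \eqref{fromF}. Lastly, $f(u)\in L^\infty_tL^{2n/(n+2)}_x$ and $I$ is bounded, so \eqref{str0} shows that $u\in\dot S^0$ whenever $u_0\in L^2$.
\end{proof}

\begin{remark}
Let $n>6$ in Theorem~\ref{long}, and suppose that in addition $\|u_0-\util(t_0)\|_{\dot H^1}\leq\eps$. We may then take $E'=1$, and $\|z\|_{\dot S^1}\lesssim\eps$. Hence \eqref{sharp} and \eqref{str1} give
$$
\|u-\util\|_{\dot S^1}\leq C(E,M)\,\eps^{\frac4{n-2}}.
$$
For such perturbations we thus reach the exponent suggested in \cite[\S1]{TV}.
\end{remark}

\end{document}
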